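\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\parindent 0in
\parskip 1em
\title{Topology and the Discrete Spectrum of Quantum Tubes\\ in Every Dimension and Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A quantum particle confined by hard walls to a neighborhood of an unbounded submanifold can be trapped by the shape of that submanifold. If the submanifold is flat, the spectrum of the Dirichlet Laplacian is a half-line beginning at the lowest eigenvalue of the cross-section. If it is only asymptotically flat, any spectrum below this threshold consists of bound states. The basic problem is to decide when such spectrum exists.

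For layers over surfaces in $\R^3$, bound states were found by Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{dek}, and their results were extended in \cite{cek,lr}. Carron, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{cek} showed that, when the Gauss curvature is integrable, nontrivial topology alone produces a bound state. Lin and Lu \cite{ll1,ll2} introduced quantum tubes of arbitrary dimension $n$ and codimension $k$. They obtained a bound state when the base is parabolic and not totally geodesic, and a certain combination of Weyl's curvature invariants has nonpositive integral. For surfaces this again becomes a topological condition, and they raised the problem of finding its counterpart in higher dimensions (see the discussion after Corollary 1 of \cite{ll2}).

These results use explicit test functions. For $n\geq 3$ the curvature integrals that arise have no topological meaning in general. Moreover $\R^n$ is no longer parabolic, so even a base that is flat outside a compact set is not covered. Such a base need not have a bound state: see Proposition~\ref{bump}.

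In this paper we give a purely topological criterion, valid for all $n$ and $k$. It needs no parabolicity, no integrability or sign of the curvature, and no thin-tube limit.

Let $\Sigma$ be a complete, connected, oriented manifold of dimension $n\geq2$, smoothly and isometrically immersed in $\R^{n+k}$, $k\ge1$. Write $A_u$ for the shape operator of a normal vector $u$, and assume that $\kappa=\sup_{|u|=1}\|A_u\|$ is finite.

\begin{definition}\label{tube}
For $\kappa r<1$, the quantum tube of radius $r$ is the manifold $F=\{(x,u)\in T^\perp\Sigma:\ |u|<r\}$, with the flat metric induced by the immersion $(x,u)\mapsto x+u$. We call $r$ admissible if, in addition, one of the following holds:

{\rm R1)} $\Sigma$ is spin and $\kappa r\leq\max\{k^{-1/2},1/4\}$;

{\rm R2)} $\kappa r\leq 1/5$, or $k\leq3$ and $\kappa r\leq k^{-1/2}$;

{\rm R3)} the normal bundle is flat, as it always is when $k=1$.
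\end{definition}

The definition in \cite{ll2} requires $\kappa r\leq k^{-1/2}$. So every tube considered there with a spin base, or with $k\leq3$, is admissible, apart from the degenerate endpoint $k=1$, $\kappa r=1$. Let $\rho(k)^2$ be the first Dirichlet eigenvalue of the unit ball of $\R^k$. The threshold is
\[
\lambda=\rho(k)^2/r^2 .
\]

Following Gromov and Lawson \cite{gl}, a closed oriented $m$-manifold is \emph{enlargeable} if, for every $\epsilon>0$, some covering of it has a smooth $\epsilon$-Lipschitz map to $S^m$ that is constant outside a compact set and has nonzero degree. This does not depend on the metric. Tori, and all closed oriented manifolds of nonpositive sectional curvature, are enlargeable.

\begin{definition}\label{core}
$\Sigma$ has an enlargeable core if there is a smooth map $p:\Sigma\to V$ to a closed enlargeable manifold such that either

{\rm (a)} $\dim V=n$, and $p$ is locally constant outside a compact set and has nonzero degree; or

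{\rm (b)} $\dim V=n-1$, and $p$ has nonzero degree on a closed hypersurface that bounds a (noncompact) domain in $\Sigma$.
\end{definition}

For $n=2$ this includes every surface of positive genus and every surface with at least two ends. Our main results are the following.

\begin{theorem}\label{main}
Let $\Sigma$, compact or not, have an enlargeable core, and let $r$ be admissible. Then the Dirichlet Laplacian of $F$ satisfies
\[
\inf\sigma(-\Delta)<\rho(k)^2/r^2 .
\]
\end{theorem}

\begin{theorem}\label{bound}
If in addition $\Sigma$ is noncompact and $\|A\|\to0$ at infinity, then $\inf\sigma(-\Delta)$ is an isolated eigenvalue below the essential spectrum.
\end{theorem}

\begin{corollary}\label{cor}
Let $V$ be a torus or a closed oriented manifold of nonpositive curvature. Suppose that $\Sigma$ is diffeomorphic to $V\times\R$, or to $V\#M$ for an arbitrary noncompact oriented manifold $M$, and that $\|A\|\to0$ at infinity. Then every admissible tube over $\Sigma$ has a bound state.
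\end{corollary}

For example, attaching a copy of $T^n$ to a hyperplane of $\R^{n+1}$ creates a bound state at every width $r<1/\kappa$, whatever the shape of the attachment. The constant in Theorem~\ref{main} is optimal, since scaling up any closed $\Sigma$ with $r$ fixed makes $\inf\sigma(-\Delta)$ tend to $\lambda$.

The proof uses scalar curvature in place of test functions. A positive solution of $\Delta w+\lambda w=0$ gives the flat manifold $F$ positive weighted scalar curvature. We cut $F$ by $n$ successive hypersurfaces of prescribed mean curvature and arrive at a $k$-dimensional manifold. There we use a Dirac operator twisted by the normal bundle of $\Sigma$. The difficulty is the normal curvature. Lemmas~\ref{alg} and~\ref{fiber} show that it acts only where the $k$-manifold tilts away from the fibers, and that what is gained by tilting pays for it. This is why no loss occurs in the constant.

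Several ingredients come from earlier work. The use of Dirichlet eigenvalues as a stabilized scalar curvature is due to Gromov \cite{gr2}. For closed enlargeable hypersurfaces, the non-strict form of Theorem~\ref{main} is a spectral band inequality of the kind found in \cite{gr2,hkkz}. Gromov \cite{gr1} also combined the Schoen--Yau descent \cite{sy} with twisted Dirac operators, to bound focal radii in ambient dimension at most $8$. For Dirac operators with potentials in this context see \cite{cz}. We deal with arbitrary ends by the shielding idea of \cite{luy}. To pass singular sets we use a potential of the kind introduced in \cite{bhhsz,bw}, and we let the prescribed mean curvature blow up near them, a device used by Bi \cite{bi} following \cite{oa}. We prove in full the version of the descent that we need.

\section{Geometry of the Tube and of Its Normal Bundle}\label{geom}

Let $\pi:F\to\Sigma$ be the projection, and put $t=|u|$ and $E=\pi^*T^\perp\Sigma$. We regard $E$ as a subbundle of $TF=F\times\R^{n+k}$, with the induced connection, and split tangent vectors as $e=e^T+e^\perp$ with $e^\perp\in E$. Differentiating $x+u$ gives
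\begin{equation}\label{dpi}
d\pi(e)=(I-A_u)^{-1}e^T,\qquad \nabla_eu=e^\perp .
\end{equation}
The second fundamental form of $E$ is therefore $b(e,\zeta)=-A_\zeta\,d\pi(e)$, and
\begin{equation}\label{b}
|b(e,\zeta)|\leq\frac{\kappa}{1-\kappa t}\,|e^T|\,|\zeta| .
\end{equation}
The volume element is $J\,du\,d\Sigma$, where $J=\det(I-A_u)$ \cite{ll2}.

Let $\chi(t)$ be the first Dirichlet eigenfunction of the $k$-ball of radius $r$, with $\chi(0)=1$, and put $\phi=-\chi'/\chi$. Then
\begin{equation}\label{ric}
\phi'+\frac{k-1}{t}\phi=\lambda+\phi^2,\qquad
\Delta\chi+\lambda\chi=\chi'\,\partial_t\log J\quad\text{on }F .
\end{equation}
The product formula for Bessel functions gives $\phi/t=\sum_l 2/(t_l^2-t^2)$, where $r=t_1<t_2<\cdots$. Hence $\phi/t$ is increasing, and
\begin{equation}\label{phit}
\frac{\phi}{t}\geq\frac{2}{r^2-t^2},\qquad
\frac{\phi}{t}\geq\phi'(0)=\frac{\lambda}{k}\geq\frac{k}{4r^2}.
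\end{equation}
The last step uses $\rho(k)\geq k/2$, which follows from $k\int f^2=-2\int f\,\langle u,\nabla f\rangle$ on the unit ball.

The next definition makes sense for any Euclidean bundle $E$ of rank $k$ with a metric connection. Let $\Pi$ be a tangent $k$-plane with orthonormal basis $e_i$, and let $\zeta_\alpha$ be an orthonormal basis of the fiber. Denote by $\gamma$ Clifford multiplication on the spinor space of $\Pi\oplus E$, and put
\[
\mathcal R_\Pi=\frac14\sum_{i<j}\sum_{\alpha,\beta}\langle R^E(e_i,e_j)\zeta_\alpha,\zeta_\beta\rangle\,
\gamma(e_i)\gamma(e_j)\gamma(\zeta_\alpha)\gamma(\zeta_\beta).
\]
This operator is Hermitian and traceless. We write $-\mathcal R^-(\Pi)\leq0$ for its lowest eigenvalue.

\begin{lemma}\label{alg}
Let $E$ be a subbundle of a trivial bundle, with the induced connection, and suppose that $|b(e_i,\zeta)|\leq s_i|\zeta|$ for all $\zeta$. Then
\[
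\mathcal R^-(\Pi)\leq c_k\sum_{i=1}^k s_i^2,\qquad
c_k=\begin{cases}(k-1)/2,&k\leq3,\\ k-1,&k\geq4.\end{cases}
\]
\end{lemma}

{\bf Proof.} The Gauss equation reads
\[
\langle R^E(e_i,e_j)\zeta,\zeta'\rangle=\langle b(e_j,\zeta),b(e_i,\zeta')\rangle-\langle b(e_i,\zeta),b(e_j,\zeta')\rangle .
\]
So $R^E(e_i,e_j)$ has norm at most $2s_is_j$. If $k\leq3$, it is an infinitesimal rotation of a single plane, and acts on spinors with half its norm. Then $\|\mathcal R_\Pi\|\leq\sum_{i<j}s_is_j\leq c_k\sum s_i^2$.

Let $k\geq4$. Write $M^a_{i\alpha}$ for the components of $b(e_i,\zeta_\alpha)$ in an orthonormal basis of $E^\perp$, and $|M|^2=\sum_a|M^a|^2$ for the sum of their squares. Define Hermitian operators
\[
\omega_a=\sqrt{-1}\sum_{i,\alpha}M^a_{i\alpha}\gamma(e_i)\gamma(\zeta_\alpha).
\]
Expanding the squares and using the Gauss equation, we get
\begin{equation}\label{sq}
4\mathcal R_\Pi=|M|^2-\sum_a\omega_a^2 .
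\end{equation}
Let $\Lambda$ be the largest eigenvalue of $\sum\omega_a^2$, and let $\Psi$ be an eigenvector. We test $\Psi$ against pure spinors, in the spirit of the use of simple $p$-vectors in \cite{ls}. The pure spinors \cite[IV.9]{lm} form a closed cone that spans the spinor space and is preserved by $e^{z\omega_a}$ for all $z\in\mathbb C$. Choose a unit pure spinor $v$ maximizing $|\langle v,\Psi\rangle|$, and set
\[
m_a=\langle\omega_av,v\rangle,\qquad V_a=|\omega_av|^2-m_a^2 .
\]
The function
\[
z\mapsto\log|\langle e^{z\omega_a}v,\Psi\rangle|-\log|e^{z\omega_a}v|
\]
has a maximum at $z=0$. Its first term is the real part of a holomorphic function. Its second logarithm equals $m_a\operatorname{Re}z+V_a(\operatorname{Re}z)^2+O(|z|^3)$. The first and second derivative tests give
\[
\frac{\langle\omega_av,\Psi\rangle}{\langle v,\Psi\rangle}=m_a,\qquad
\operatorname{Re}\frac{\langle\omega_a^2v,\Psi\rangle}{\langle v,\Psi\rangle}\leq m_a^2+2V_a .
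\]
Summing over $a$, we obtain $\Lambda\leq\sum_a(m_a^2+2V_a)$.

The spinor $v$ is the Fock vacuum of an orthogonal complex structure $\Gamma$ on $\Pi\oplus E$. Let $h_a$ be the skew matrix with off-diagonal blocks $M^a$ and $-(M^a)^T$. Split it as $h_a'+h_a''$, the parts commuting and anticommuting with $\Gamma$. The first part multiplies $v$ by a scalar, and the second creates a two-particle state. With Hilbert--Schmidt norms and a suitable sign of $\Gamma$, this gives
\[
m_a=\tfrac12\langle h_a,\Gamma\rangle=\sum_{i,\alpha}M^a_{i\alpha}\Gamma_{i\alpha},\qquad V_a=|h_a''|^2 .
\]
We have $|h_a|^2=2|M^a|^2$ and $|h_a'|^2\geq\langle h_a,\Gamma\rangle^2/2k$. Hence $V_a\leq2|M^a|^2-2m_a^2/k$, and
\[
\Lambda-|M|^2\leq3|M|^2+\Big(1-\frac4k\Big)\sum_am_a^2 .
\]
Now $|M|^2\leq k\sum s_i^2$. The $m_a$ are the components of $\sum_ib(e_i,\sum_\alpha\Gamma_{i\alpha}\zeta_\alpha)$, and the rows of $\Gamma$ are unit vectors. So $\sum m_a^2\leq(\sum s_i)^2\leq k\sum s_i^2$. Thus $\Lambda-|M|^2\leq4(k-1)\sum s_i^2$, and \eqref{sq} finishes the proof. \qed

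Put $\theta=1$ if $\Sigma$ is spin, and $\theta=2$ otherwise. In the first case $E$ is spin, because $T\Sigma\oplus T^\perp\Sigma$ is trivial. We write $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{fiber}
Let $r$ be admissible, and let $\xi_0=\phi(t)u/t$, a smooth section of $E$. For every $k$-plane $\Pi$ tangent to $F$,
\[
\|\nabla\xi_0|_\Pi\|_1+\theta\,\mathcal R^-(\Pi)\leq\lambda+\phi^2 .
\]
\end{lemma}

{\bf Proof.} By \eqref{dpi},
\[
\nabla_e\xi_0=\frac{\phi}{t}\,e^\perp+\Big(\phi'-\frac{\phi}{t}\Big)\frac{\langle e,u\rangle u}{t^2},
\]
and $\phi'\geq\phi/t$. Since $|e_i^\perp|\leq1-\frac12|e_i^T|^2$, it follows from \eqref{ric} that
\[
\|\nabla\xi_0|_\Pi\|_1\leq\lambda+\phi^2-\frac{\phi}{2t}\sum_i|e_i^T|^2 .
\]
This settles case R3), where $\mathcal R^-=0$. In the other cases, by \eqref{b} and Lemma~\ref{alg}, it is enough to show that
\begin{equation}\label{need}
\frac{\phi}{2t}\geq\frac{\theta c_k\kappa^2}{(1-\kappa t)^2}.
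\end{equation}
Suppose first that $\kappa^2r^2\leq1/k$, and that $\Sigma$ is spin or $k\leq3$. Then $\theta c_k\kappa^2r^2\leq1-1/k\leq1-\kappa^2r^2$. Also $(1-\kappa t)^2\geq(1-\kappa^2r^2)(1-t^2/r^2)$, the difference being $(\kappa r-t/r)^2$. So the right side of \eqref{need} is at most $1/(r^2-t^2)$, and the first bound in \eqref{phit} applies.

In the remaining cases, $\theta=1$ and $\kappa r\leq1/4$, or $\kappa r\leq1/5$. The right side of \eqref{need} is then at most $k/8r^2$, and the second bound in \eqref{phit} applies. \qed

\section{The Bottom of the Essential Spectrum}\label{ess}

The following is Theorem 1 of \cite{ll2}. We recall the argument, since our range of radii is larger.

\begin{proposition}\label{propess}
If $\kappa r<1$ and $\|A\|\to0$ at infinity, then $\inf\sigma_{ess}(-\Delta)\geq\lambda$.
\end{proposition}

{\bf Proof.} Given $\epsilon\in(0,1)$, we have $|J-1|\leq\epsilon$ outside the tube over a compact set $K\subset\Sigma$. The fibers are flat balls of radius $r$. The Poincar\'e inequality on each fiber gives $\int|\nabla f|^2\geq\frac{1-\epsilon}{1+\epsilon}\lambda\int f^2$ for $f\in C_0^\infty(F\setminus\pi^{-1}K)$. By Rellich's theorem, removing $\pi^{-1}K$ does not change the essential spectrum. Let $\epsilon\to0$. \qed

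Thus Theorem~\ref{bound} follows from Theorem~\ref{main}. So does Corollary~\ref{cor}, using the projection $V\times\R\to V$ or the collapsing map $V\#M\to V$.

\section{Enlargeability of Complete Manifolds}\label{enl}

The topological hypothesis enters through the next lemma, which takes the place of the cut-off functions supplied by parabolicity in \cite{ll2}. On a covering, $1_K$ denotes the indicator function of the preimage of $K$.

\begin{lemma}\label{long}
Let $\Sigma$ have an enlargeable core. There is a compact set $K\subset\Sigma$ with the following property. For all $c,C>0$ there are a covering $\hat\Sigma\to\Sigma$, an open set $\mathcal O\subset\hat\Sigma$, and a smooth proper map $P:\mathcal O\to\R^n$ of nonzero degree, such that $|dP|=O(1+|P|^{3/2})$ and
\begin{equation}\label{P}
\inf_{\mathcal O}\Big(c\,1_K+\tfrac12|P|^2-C|dP|\Big)>0 .
\end{equation}
\end{lemma}

{\bf Proof.} Let $m=\dim V$. Take a covering $\hat V$ with an $\epsilon$-Lipschitz map to $S^m$ as in the definition of enlargeability, and let $\hat\Sigma$ be its pull-back by $p$. Let $\Theta:\hat\Sigma\to S^m$ be the composite map. Choose an open hemisphere whose closure omits the value taken at infinity on $\hat V$, and identify it with the unit ball of $\R^m$ by stereographic projection. On its preimage put
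\[
P_0=\frac{\Theta}{(1-|\Theta|^2)^2}.
\]
Over any compact subset of $\Sigma$, the map $P_0$ is proper and $|dP_0|\leq C'\epsilon(1-|\Theta|^2)^{-3}$. Here $C'$ depends only on $p$ and that subset. Therefore, given $c'>0$, for small $\epsilon$ we have
\begin{equation}\label{P0}
C|dP_0|\leq\tfrac12|P_0|^2+c'
\end{equation}
over that subset.

In case (a), let $K$ be a compact smooth domain outside whose interior $p$ is locally constant, and arrange \eqref{P0} over $K$ with $c'=c/2$. Off the preimage of $K$, the map $\Theta$ is locally constant and takes only finitely many values. We may assume that the center of the hemisphere is not one of them. Then $|P_0|\geq a>0$ there. By completeness there is a smooth proper function $\tau\geq0$ on $\Sigma$, zero on $K$, with $|d\tau|\leq a/8C$. Put $P=(1-\tau)^{-2}P_0$ where $\tau<1$. Off the preimage of $K$ we have $C|dP|\leq\frac14|P|^2$ and $|P|\geq a$, so \eqref{P} holds.

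In case (b), let $\ell$ be a smooth function within bounded distance of the signed distance to the given hypersurface, with $|d\ell|\leq2$. It is proper, and its regular level sets are homologous to that hypersurface. Let $K=\{|\ell|\leq1\}$. Fix a smooth odd nondecreasing function $\beta$ with $\beta'(0)>0$ and $\beta=1$ on $[1,\infty)$. On $\{|\ell|<L\}$ put
\[
P_1=a\,\beta(\ell)\,(1-\ell^2/L^2)^{-2}.
\]
Choose $a>0$ small, and then $L$ large. Then $C|dP_1|\leq c/2$ on $K$, while off $K$ we have $C|dP_1|\leq\frac14P_1^2$ and $|P_1|\geq a$. Now arrange \eqref{P0} over $\{|\ell|\leq L\}$ with $c'<\min\{c/2,a^2/4\}$, and put $P=(P_0,P_1)$. Again \eqref{P} holds.

In both cases the formulas show that $P$ is proper and that $|dP|=O(1+|P|^{3/2})$. Up to sign, its degree is the product of the degree in Definition~\ref{core} and the degree of $\hat V\to S^m$. \qed

Note that $\R^n$ has no enlargeable core. In case (a) we would get a map $S^n\to V$ of nonzero degree, so $\pi_1(V)$ would be finite. In case (b) every closed hypersurface is null-homologous. Hence a manifold $\Sigma$ with an enlargeable core is not totally geodesic.

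\section{Descent to the Dimension of the Fiber}\label{desc}

In this section $M$ is a Riemannian spin manifold of dimension $d=j+k$, where $j\geq0$ and $k\geq1$. It carries a smooth function $w>0$, an oriented Euclidean bundle $E$ of rank $k$ with a metric connection, and a smooth section $\Phi=(\Phi_1,\dots,\Phi_j,\xi)$ of $\R^j\oplus E$. We fix $\theta\in\{1,2\}$, and require $E$ to be spin if $\theta=1$. When the zero set of $\Phi$ is compact, $\deg\Phi$ is the signed number of zeros of a generic perturbation. Put
\[
X=\nabla\log w,\quad y=|\Phi|,\quad W=\frac{\mathrm{Sc}}4-\frac{\Delta w}{w},\quad s=\min\{(|X|-y)_+,1\},
\]
\[
T(\Phi)=\max\Big\{\sum_{i\leq j}|\nabla_{e_i}\Phi_i|+\|\nabla\xi|_\Pi\|_1+\theta\,\mathcal R^-(\Pi)\Big\}.
\]
The maximum is over orthonormal frames $e_1,\dots,e_d$, with $\Pi$ the span of the last $k$ vectors. Finally, let
\[
Q=W+y^2-T(\Phi)+4^{-d}s^2 .
\]
The last term is what will make the inequality in Theorem~\ref{main} strict.

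\begin{theorem}\label{descent}
Suppose that $M$ has no boundary, $y$ is proper, $\deg\Phi\neq0$, $W$ is bounded below, and $T(\Phi)=o(y^2)$ at infinity. Then $Q\leq0$ at some point.
\end{theorem}

By the Cauchy--Schwarz inequality, $T(\mu\Phi)\leq\mu T(\Phi)+y|\nabla\mu|$ for every function $\mu\geq1$. We will use this with $\mu=\mu_1(1-\tau)^{-2}$, where $\mu_1\geq1$, $0\leq\tau<1$ and $|\nabla\tau|\leq\mu_1y/20$. It then gives
\begin{equation}\label{scale}
T(\mu\Phi)\leq\mu T(\Phi)+\mu y|\nabla\log\mu_1|+\tfrac1{10}\mu^2y^2 .
\end{equation}
Fix a smooth nondecreasing function $\varsigma$ that is $0$ on $[0,1]$ and greater than $1$ on $[2,\infty)$.

\begin{definition}
A $d$-datum consists of objects as above such that:

{\rm (i)} $M$ is compact with boundary, and the metric, $w>0$ and the connection are smooth up to $\partial M$;

{\rm (ii)} $\Phi=\Phi^0/\delta^2$, where $\delta$ is a boundary defining function and $\Phi^0$ is smooth on $M$ and nowhere zero on $\partial M$;

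{\rm (iii)} $\deg\Phi\neq0$, and $Q>0$ in the interior.
\end{definition}

\begin{lemma}\label{dirac}
There is no $k$-datum.
\end{lemma}

{\bf Proof.} Suppose there is one. Attach $\partial M\times[0,\infty)$ to $M$. Extend the metric, $w$, $E$ and $\Phi^0$ so that they are translation invariant far out and $\Phi^0\neq0$ on the added part. Replace $\delta$ by a smooth function $\delta_\epsilon$ that equals $\delta$ on $\{\delta\geq2\epsilon\}$, lies in $[\epsilon,2\epsilon]$ elsewhere, equals $\epsilon$ on the added part, and has gradient bounded uniformly in $\epsilon$. In the modified region $y^2\geq c\epsilon^{-4}$, $T(\Phi)\leq C\epsilon^{-3}$ and $|W|\leq C$. So for small $\epsilon$ we obtain a complete manifold on which $Q>0$.

Let $\mathcal S$ be the graded spinor bundle $S(TM\oplus E)$ if $\theta=1$. If $\theta=2$, let $\mathcal S=S(TM\oplus E)\otimes S(E)$, graded by the first factor; this is globally defined even if $E$ is not spin. Let $D=\sum\gamma(e_i)\nabla_{e_i}$ and $\mathcal D=D+\sqrt{-1}\,\gamma(\Phi)$. The Lichnerowicz formula gives
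\begin{equation}\label{lich}
\mathcal D^2\geq\nabla^*\nabla+\frac{\mathrm{Sc}}4+y^2-T(\Phi).
\end{equation}
Indeed, the term $\sqrt{-1}\sum\gamma(e_i)\gamma(\nabla_{e_i}\Phi)$ has norm at most $\|\nabla\Phi\|_1$, by the singular value decomposition. Each of the $\theta$ occurrences of the curvature of $E$ represents the element $\mathcal R_{TM}$ of the Clifford algebra, and so is at least $-\mathcal R^-(TM)$.

By \eqref{lich}, $\mathcal D$ is Fredholm, and remains so when $\Phi$ is multiplied by any constant greater than $1$ or is changed on a compact set. These operations preserve the index. Make the zeros nondegenerate and let the constant tend to infinity. By Witten's localization (see \cite[Ch.~4]{zh}), each zero contributes the kernel of a harmonic oscillator, with parity given by the sign of the zero. The index is therefore $\pm\deg\Phi$, multiplied by the rank of $S(E)$ if $\theta=2$. Hence $\mathcal D\Psi=0$ for some nonzero $\Psi\in H^1$.

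Put $f=|\Psi|$, so that $|D\Psi|=yf$. Let $k\geq2$, and choose $e_1$ in the direction of $\nabla f$. Then
\[
|\nabla\Psi|^2\geq|\nabla_{e_1}\Psi|^2+\frac{|D\Psi-\gamma(e_1)\nabla_{e_1}\Psi|^2}{k-1}
\geq|\nabla f|^2+\frac{(|\nabla f|-yf)_+^2}{k-1}.
\]
Since $(|X|-y)_+f\leq|\nabla f-fX|+(|\nabla f|-yf)_+$, we deduce that, almost everywhere,
\[
|\nabla\Psi|^2\geq|\nabla f|^2-|\nabla f-fX|^2+\tfrac1k(|X|-y)_+^2f^2 .
\]
For $k=1$ the same inequality follows from $|\nabla f|\leq yf$. The first two terms on the right integrate to $-\int f^2\Delta w/w$. Now \eqref{lich} gives $0\geq\int Qf^2$, a contradiction. \qed

\begin{lemma}\label{step}
If $d>k$ and there is a $d$-datum, then there is a $(d-1)$-datum.
\end{lemma}

{\bf Proof.} Write $m=d-1$, $\Phi=(h,\Phi')$ and $y'=|\Phi'|$.

\emph{Step 1. A minimizing hypersurface.} Minimize
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega}w^2-2\int_\Omega hw^2
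\]
among sets of finite perimeter in $\{\delta\geq1/i\}$, and let $i\to\infty$. The perimeters are locally uniformly bounded. So a subsequence converges to a set $\Omega$ that minimizes $\mathcal A$ under compactly supported changes in the interior of $M$. By the regularity theory for almost minimal boundaries \cite{mag,mor}, in the interior $\partial\Omega=Y\cup S$. Here $Y$ is a smooth hypersurface, and $S$ is closed, is empty if $m<7$, and has Hausdorff dimension at most $m-7$. Let $\nu$ be the outer normal of $Y$. Being two-sided, $Y$ is spin.

Let $z$ be close to $\partial M$, and let $B$ be a ball about $z$ whose radius $\varrho$ is a small fixed multiple of $\delta(z)$. The field $\Xi=\nabla\operatorname{dist}_z^2/2\varrho$ has length at most $1$ in $B$ and is the unit normal on $\partial B$. For almost every such radius, the divergence theorem gives
\[
\mathcal A(\Omega\cup B)-\mathcal A(\Omega)\leq\int_{B\setminus\Omega}\big(\operatorname{div}(w^2\Xi)-2hw^2\big).
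\]
The integrand is negative if $\Phi_1^0(z)\geq C_1\delta(z)$ with $C_1$ large, and then $B\subset\Omega$. In the same way, $B$ misses $\Omega$ if $\Phi^0_1(z)\leq-C_1\delta(z)$. Hence near $\partial M$ we have $|\Phi_1^0|\leq C_1\delta$ on $\partial\Omega$, and so $y'\geq c\delta^{-2}$ there. On the other hand, $|\nabla h|+T(\Phi)\leq C\delta^{-3}$. Fix $\epsilon$ so small that, with $\tau_1=\varsigma(3\epsilon/\delta)$,
\begin{equation}\label{collar}
|W|+|\nabla h|+1<\frac{y'^2}{10},\qquad T(\Phi)<\frac{y'^2}{10},\qquad|\nabla\tau_1|<\frac{y'}{80}
\end{equation}
on $\partial\Omega\cap\{\delta\leq3\epsilon\}$. From now on we work in $M_\epsilon=\{\delta\geq\epsilon\}$, and replace $Y$ and $S$ by their intersections with $M_\epsilon$. Constants may depend on $\epsilon$.

\emph{Step 2. The degree.} Perturb $\Phi'$ slightly in $C^1(M_\epsilon)$, keeping $Q>0$ and \eqref{collar}. Since $\dim S<m$, we can arrange that its zero set is a compact oriented $1$-manifold that misses $S$ and is transversal to $Y$. Its endpoints lie on $\partial M_\epsilon$, where $|\Phi^0_1|>C_1\delta$ at those points if $\epsilon$ is small. By Step 1, an endpoint belongs to $\Omega$ exactly when $h>0$ there. Counting crossings along this $1$-manifold gives
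\[
\deg(\Phi'|_Y)=\pm\deg\Phi\neq0 .
\]
Also $y'\geq c_0>0$ on a neighborhood $\mathcal N$ of $S$.

\emph{Step 3. Stability.} Write $X=X^T+X_\nu\nu$, and let $II$ and $H$ be the second fundamental form and the mean curvature of $Y$ in $M$. The first variation gives $H=2(h-X_\nu)$. The second variation is nonnegative. So by \cite{fcs} there is a smooth $v>0$ on $Y\cap\{\delta>\epsilon\}$ with
\[
-\Delta_Yv-2\langle X^T,\nabla v\rangle\geq
\big(|II|^2+\mathrm{Ric}(\nu,\nu)-2\nabla^2\log w(\nu,\nu)+2\partial_\nu h\big)v .
\]
Put $q=\nabla\log\sqrt v$. We use the identities
\begin{align*}
\mathrm{Sc}_Y&=\mathrm{Sc}-2\mathrm{Ric}(\nu,\nu)+H^2-|II|^2,\\
\Delta\log w&=\Delta_Y\log w+\nabla^2\log w(\nu,\nu)+HX_\nu .
\end{align*}
They show that the function $W$ of the manifold $Y$ with weight $w\sqrt v$ satisfies
\begin{align}
W_Y&\geq W+|q|^2+\tfrac14|II|^2+\big(\tfrac12H+X_\nu\big)^2+\partial_\nu h\nonumber\\
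&\geq W+|q|^2+\tfrac1m(h-X_\nu)^2+h^2-|\partial_\nu h| .\label{stab}
\end{align}

\emph{Step 4. A potential on the singular set.} If $S$ is empty, take $G$, $\psi$, $Z$ and $\tau_2$ below to be zero. Otherwise $m\geq7$. Embed $M$ isometrically in some $\R^L$. For each $l\geq1$, cover $S$ by finitely many balls $B(p_{li},r_{li})$ centered on $S$, with $\sum_ir_{li}^{m-13/2}\leq2^{-l}$. On $\R^L\setminus S$ define
\[
G(z)=\sum_{l,i}r_{li}^{m-13/2}|z-p_{li}|^{3-m},\qquad
G_2(z)=\sum_{l,i}r_{li}^{m-13/2}|z-p_{li}|^{1-m}.
\]
The mean curvature vector of $Y$ in $\R^L$ is bounded. With $\varrho=|z-p_{li}|$ we therefore have
\[
\Delta_Y\varrho^{3-m}\leq-(m-3)\varrho^{1-m}(1-C\varrho).
\]
Hence $-\Delta_YG\geq G_2-C$. Comparing the kernels, we also have $G+|\nabla G|\leq\vartheta G_2+C_\vartheta$ for every $\vartheta>0$. For small $\eta>0$ put
\[
\psi=\log(1+\eta G),\qquad Z=\frac{\eta G_2}{1+\eta G},\qquad\mu_1=e^{\psi/3}.
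\]
Then
\begin{equation}\label{psi}
-\Delta_Y\psi\geq Z+|\nabla\psi|^2-C\eta,\qquad
\frac{\eta G}{1+\eta G}+|\nabla\psi|\leq\vartheta Z+C_\vartheta\eta ,
\end{equation}
with constants independent of $\eta$.

On $B(p_{li},2r_{li})$ we have $G\geq c\,r_{li}^{-7/2}$. Hence $G\to\infty$ at $S$. Moreover, a path crossing from radius $2r_{li}$ to radius $r_{li}$ has length at least $c_\eta r_{li}^{-1/6}$ in the metric $\mu_1^2|dz|^2$. A path tending to a point of $S$ makes such crossings with $r_{li}\to0$. So this metric is complete on $\R^L\setminus S$.

Choose $\mu_0\geq2$, independent of $\eta$, so that on $\mathcal N$
\begin{equation}\label{mu0}
|W|+|\nabla h|+1<\frac{\mu_0^2c_0^2}{10},\qquad T(\Phi)<\frac{\mu_0c_0^2}{10}.
\end{equation}
For small $\eta$, the set $M_\epsilon\cap\{\mu_1\geq\mu_0\}$ lies in $\mathcal N$. By completeness there is a smooth function $\tau_2\geq0$ on $\R^L\setminus S$ that vanishes on $M_\epsilon\cap\{\mu_1\leq\mu_0\}$, tends to infinity at $S$, and satisfies $|\nabla\tau_2|\leq c_0\mu_1/80$.

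\emph{Step 5. The new datum.} Let $\tau=a(\tau_1+\tau_2)|_Y$, where $a\in(1,2)$ is chosen so that $1$ is a regular value. Then $|\nabla\tau|\leq\mu_1y'/20$. The set $\tilde M=\{\tau\leq1\}$ is a compact manifold with boundary, contained in $Y\cap\{\delta>\epsilon\}$. Give it the induced metric and put
\[
\tilde\delta=1-\tau,\qquad\tilde w=w\sqrt v\,e^{\psi/4},\qquad\tilde\Phi=\mu\Phi',\quad\text{where }\mu=\mu_1\tilde\delta^{-2}.
\]
All zeros of $\Phi'|_Y$ lie in $\{\tau=0\}$, so $\deg\tilde\Phi\neq0$ and $\Phi'\neq0$ on $\partial\tilde M$. It remains to show that $\tilde Q>0$ for small $\eta$. We have
\[
\tilde W=W_Y-\tfrac14\Delta_Y\psi-\tfrac1{16}|\nabla\psi|^2-\tfrac12\langle X^T+q,\nabla\psi\rangle .
\]
Use \eqref{stab}, \eqref{psi}, the boundedness of $X$, and $\frac12|q||\nabla\psi|\leq\frac12|q|^2+\frac18|\nabla\psi|^2$. This gives
\begin{equation}\label{Wt}
\tilde W\geq W+h^2-|\partial_\nu h|+\frac{(h-X_\nu)^2}{m}+\frac{|q|^2}2+\frac{|\nabla\psi|^2}{16}+\frac Z8-C\eta .
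\end{equation}
Considering frames with $e_1=\nu$, we also see that
\begin{equation}\label{Tt}
|\partial_\nu h|+T(\Phi'|_Y)\leq T(\Phi).
\end{equation}

Consider first the points where $\delta\leq3\epsilon$ or $\mu_1\geq\mu_0$. We may assume $C\eta\leq1$ in \eqref{Wt}. Use \eqref{scale} and $\frac13\mu y'|\nabla\psi|\leq\frac1{16}|\nabla\psi|^2+\frac49\mu^2y'^2$ to get
\[
\tilde Q\geq W-|\nabla h|-1-\mu T(\Phi)+\Big(1-\frac49-\frac1{10}\Big)\mu^2y'^2 .
\]
This is positive by \eqref{collar} or \eqref{mu0}.

At the remaining points, $\tau=0$ and $\mu=\mu_1<\mu_0$. Put $e=\mu-1+|\nabla\psi|$. Since $\mu-1\leq\mu_0^3\,\eta G/(1+\eta G)$, \eqref{psi} gives $e\leq\vartheta Z+C_\vartheta\eta$ for every $\vartheta>0$. Next,
\[
|\tilde\Phi|^2-T(\tilde\Phi)\geq y'^2-T(\Phi'|_Y)-Ce .
\]
The number $(|X|-y)_+$ is the distance from $X$ to the ball of radius $y$, and $y^2=h^2+y'^2$. So it is at most $(|X^T|-y')_++|h-X_\nu|$. It follows that $s\leq\tilde s+|h-X_\nu|+|q|+\min\{Ce,1\}$, and hence
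\[
4^{-d}s^2\leq4^{-m}\tilde s^2+\frac{(h-X_\nu)^2}m+\frac{|q|^2}2+Ce .
\]
Combining these estimates with \eqref{Wt} and \eqref{Tt}, we obtain
\[
\tilde Q\geq Q+\frac Z8-Ce-C\eta\geq Q-C'\eta .
\]
As $Q$ has a positive minimum on $M_\epsilon$, this is positive for small $\eta$. \qed

{\bf Proof of Theorem~\ref{descent}.} Suppose that $Q>0$ everywhere. Let $\tau=a\varsigma(y/L)$, with $a\in(1,2)$ chosen so that $1$ is a regular value. We have $|\nabla y|\leq d\,T(\Phi)$. So for large $L$, on $\{y\geq L\}\cap\{\tau\le1\}$,
\[
|\nabla\tau|\leq y/20,\qquad T(\Phi)\leq y^2/4,\qquad W\geq-y^2/4 .
\]
By \eqref{scale} with $\mu_1=1$, replacing $\Phi$ by $(1-\tau)^{-2}\Phi$ keeps $Q$ positive. Hence $\{\tau\leq1\}$ is a $d$-datum. Applying Lemma~\ref{step} $j$ times gives a $k$-datum, contrary to Lemma~\ref{dirac}. \qed

\section{Upper Bound Estimate of the Bottom of the Spectrum}\label{upper}

We return to the tube $F$, and put $d=n+k$. If Theorem~\ref{main} fails, the following lemma supplies the weight for Theorem~\ref{descent}.

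\begin{lemma}\label{weight}
Suppose that $\Sigma$ is not totally geodesic and that $\inf\sigma(-\Delta)\geq\lambda$. For every compact $K\subset\Sigma$ there are a constant $c>0$, a relatively compact set $U\subset F$, and a smooth function $w>0$ on $F$, such that
\begin{equation}\label{w}
-\frac{\Delta w}{w}+\frac{4^{-d}}2\,1_U\,s_0^2\geq\lambda+c\,1_{\pi^{-1}K},
\end{equation}
where $s_0=\min\{(|\nabla\log w|-\phi)_+,1\}$.
\end{lemma}

{\bf Proof.} Let $\lambda_1=\inf\sigma(-\Delta)$. There is a positive solution $w_0$ of $\Delta w_0+\lambda_1w_0=0$ that is smooth up to $\partial F$ and vanishes there. If $\Sigma$ is compact, take the first eigenfunction. Otherwise take a limit of normalized first eigenfunctions of the tubes over an exhaustion of $\Sigma$; a subsequence converges by the interior and boundary Harnack inequalities and Schauder estimates. By Hopf's lemma, $w_0$ is comparable to $r-t$ over compact subsets of $\Sigma$. If $\lambda_1>\lambda$, we take $w=w_0$ and are done. Assume that $\lambda_1=\lambda$.

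We claim that $|\nabla\log w_0|>\phi$ somewhere. Suppose not. Since $\phi(0)=0$, the function $w_0$ is constant on $\Sigma$, say equal to $1$. Integrating along the normal rays gives $f:=w_0-\chi\geq0$. By \eqref{ric},
\begin{equation}\label{f}
\Delta f+\lambda f=-\chi'\,\partial_t\log J=-\frac\lambda k\operatorname{tr}A_u+O(t^2).
\end{equation}
Along $\Sigma$, the nonnegative function $f$ and its Laplacian vanish. So its Hessian vanishes there, and then, again because $f\geq0$, so do its third derivatives. Thus \eqref{f} forces $\operatorname{tr}A_u=0$ for all $u$. If $\kappa_i$ are the eigenvalues of $A_{u/t}$, this gives
\[
\partial_t\log J=-\sum_i\frac{\kappa_i}{1-t\kappa_i}=-t\sum_i\frac{\kappa_i^2}{1-t\kappa_i}\leq0 .
\]
Since $\chi'\leq0$, the function $f$ is superharmonic. By the strong maximum principle, $f\equiv0$. Then \eqref{f} shows that all $\kappa_i$ vanish, a contradiction.

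Choose a small ball $U\Subset F$ on whose closure $|\nabla\log w_0|>\phi$. Let $g_U\geq0$ be a nonzero smooth function supported in $U$. Let $g\geq0$ be the pull-back of a compactly supported smooth function on $\Sigma$ that equals $1$ on $K$. For some $c_1>0$ and all $f\in C_0^\infty(F)$,
\begin{equation}\label{poin}
\int|\nabla f|^2-\lambda f^2+g_Uf^2=\int w_0^2|\nabla(f/w_0)|^2+g_Uf^2\geq c_1\int gf^2 .
\end{equation}
The inequality is a weighted Poincar\'e inequality on the tube over a compact connected domain. It follows from the usual one away from $\partial F$, together with
\[
\int_0^1x^2\beta^2\,dx\leq C\int_0^1x^2\beta'^2\,dx+C\int_{1/2}^1\beta^2\,dx
\]
applied along the normal rays near $\partial F$.

By \eqref{poin} and \cite{fcs}, there is a smooth $w_1>0$ on $F$ with $-\Delta w_1/w_1=\lambda-g_U+c_1g$. Put $w=w_0^{1-\epsilon}w_1^\epsilon$. The expression $-\Delta w/w$ is concave in $\log w$, so
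\[
-\Delta w/w\geq\lambda+\epsilon(c_1g-g_U).
\]
As $\epsilon\to0$, the function $s_0$ stays bounded away from zero on $U$, and its contribution to \eqref{w} exceeds $\epsilon g_U$. Hence \eqref{w} holds with $c=\epsilon c_1$ for small $\epsilon$. \qed

{\bf Proof of Theorem~\ref{main}.} Suppose that $\inf\sigma(-\Delta)\geq\lambda$. Take $K$ from Lemma~\ref{long}, and then $c$, $U$ and $w$ from Lemma~\ref{weight}. Apply Lemma~\ref{long} with this $c$ and with $C=n/(1-\kappa r)$. Let $c'>0$ be the infimum in \eqref{P}.

We first make the fiber potential blow up before $t=r$. Choose $r_1<r$ such that $U\subset\{t<r_1\}$ and $\phi^2\geq2\lambda$ on $[r_1,r)$. Let $\beta\geq0$ be a nonzero smooth function with compact support in $(r_1,r)$ and with $\beta\phi\leq c'/2$. Solve
\[
\mu'=\beta+\tfrac12(\mu-1)\sqrt\mu\,\phi,\qquad\mu=1\ \text{ on }[0,r_1].
\]
Since $\int_0^r\phi=\infty$, the solution tends to infinity at some $r'<r$. Put $\xi=\mu(t)\xi_0$. By Lemma~\ref{fiber}, for every $k$-plane $\Pi$,
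\begin{equation}\label{xi}
\|\nabla\xi|_\Pi\|_1+\theta\,\mathcal R^-(\Pi)\leq\mu(\lambda+\phi^2)+\mu'\phi\leq\lambda+|\xi|^2+\frac{c'}2 .
\end{equation}
The last step uses $\frac12\sqrt\mu\,\phi^2\leq\mu\phi^2-\lambda$ for $t\geq r_1$.

Let $M$ be the tube of radius $r'$ over $\mathcal O\subset\hat\Sigma$. It is flat and parallelizable, hence spin. Lift $w$, $E$ and $\xi$ to $M$, and put $\Phi=(P\circ\pi,\xi)$. Then $y$ is proper. The section $\xi$ vanishes exactly on the zero section, and does so transversally, so $\deg\Phi=\pm\deg P\neq0$. By \eqref{w}, $W=-\Delta w/w$ is bounded below. By Lemma~\ref{long} and the first inequality in \eqref{xi}, $T(\Phi)=O(1+y^{3/2})$. Thus the hypotheses of Theorem~\ref{descent} hold.

By \eqref{dpi} and \eqref{xi},
\[
T(\Phi)\leq C|dP|+\lambda+|\xi|^2+c'/2 .
\]
Over $U$ we have $y\leq\phi+|P|$, so $s_0\leq s+|P|$ there. Hence $4^{-d}s^2+\frac12|P|^2\geq\frac12 4^{-d}\,1_Us_0^2$ everywhere. Using \eqref{w} and \eqref{P}, we conclude that
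\[
Q\geq c\,1_K+\tfrac12|P|^2-C|dP|-\frac{c'}2\geq\frac{c'}2>0 .
\]
This contradicts Theorem~\ref{descent}, and the proof is complete. \qed

We close by discussing the hypotheses. It was asked at the end of \cite{ll2} whether a tube over a base that is not totally geodesic can fail to have a bound state. For $n\geq3$ it can, by a standard use of Hardy's inequality. So the topological assumption in Theorem~\ref{bound} cannot simply be dropped.

\begin{proposition}\label{bump}
Let $n\geq3$, $r>0$ and $h\in C_0^\infty(\R^n)$. For small $\epsilon$, the tube of radius $r$ over the graph of $\epsilon h$ in $\R^{n+1}\subset\R^{n+k}$ has spectrum $[\lambda,\infty)$.
\end{proposition}

{\bf Proof.} The normal bundle has a parallel orthonormal frame. So $F=\R^n\times B^k(r)$, with a metric $g_u+du^2$. Here $g_u$ is Euclidean outside $K=\operatorname{supp}h$, and is $O(\epsilon)$-close to Euclidean in $C^2$. For $f\in C_0^\infty(F)$ put $v=(\det g_u)^{1/4}f$. Then $\int_Ff^2=\int v^2\,dx\,du$, and an integration by parts in $u$ gives
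\[
\int_F|\nabla f|^2\geq\int\Big(\tfrac12|\nabla_xv|^2+|\nabla_uv|^2-C\epsilon\,1_Kv^2\Big)\,dx\,du .
\]
By Hardy's inequality in $\R^n$, this is at least $\lambda\int v^2$ for small $\epsilon$. Weyl sequences supported in the flat part give the whole half-line. \qed

An enlargeable core is only a sufficient condition. In particular, our theorems say nothing about bases diffeomorphic to $\R^n$. The admissibility of $r$ was used only in Lemma~\ref{fiber}. When $k\geq2$ and the normal bundle is not flat, we do not know whether Theorem~\ref{main} holds for all $r<1/\kappa$.

\end{document}
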